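\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{corollary}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{{\sc Example}}
\newtheorem{condition}[theorem]{{\sc Condition}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Inf}{Inf}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[De Jong theorems in unbounded order]{De Jong theorems in unbounded order and without a Lindeberg condition}
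\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Besides the convergence of fourth moments, de Jong's CLT and its functional version require a Lindeberg condition and a bound on the order. We prove that, for homogeneous sums and for $U$-statistics with multipliers, both requirements can be dropped whenever the input law is not two-valued and the order exceeds an explicit threshold. The fourth moment alone then yields a Wasserstein bound and a multivariate functional CLT, uniformly in the order. For inputs with vanishing third moment the threshold is $\E[\xi^4]>1+2/p$, which is sharp for $p=2$ and has the correct order in $p$. As an application, we show that the universality of Wiener chaos persists in unbounded order for inputs with $\E[\xi^3]=0$ and $\E[\xi^4]\le3$, and that the number $3$ cannot be increased.
\end{abstract}

\maketitle

\section{Introduction and statements of main results}

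\subsection{Motivation}

Let $\xi_1,\dots,\xi_n$ be independent, centered and of unit variance. A {\it homogeneous sum} of order $p$ is a random variable
\[
W=\sum_{J\subseteq[n],\,|J|=p}a_J\prod_{i\in J}\xi_i,\qquad [n]=\{1,\dots,n\},
\]
with real coefficients $a_J$. It is the basic example of a {\it degenerate $U$-statistic}. De Jong \cite{dJ90} showed that normalized degenerate $U$-statistics are asymptotically Gaussian if their fourth moments tend to $3$. Quantitative and multivariate versions are in \cite{DP17}, and a version for infinitely many variables is in \cite{Do26}. D\"obler, Kasprzak and Peccati \cite{DKP22} lifted the result to the Skorohod space.

These theorems make two further assumptions. The first is a {\it Lindeberg condition}: the influence of each single variable must vanish. It is known to be superfluous for Gaussian, Poisson and gamma inputs \cite{NP05,PZ14,ACP14}. Nourdin, Peccati, Poly and Simone \cite{NPPS16} removed it when $\E[\xi^3]=0$ and $\E[\xi^4]\ge3$, and studied the question of how far the kurtosis can be lowered.

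The second assumption is that the {\it order is fixed}. In the available bounds the Lindeberg term is multiplied by a constant depending on $p$, which for Rademacher inputs exceeds $(2p-1)!$ in \cite{DK19}. The invariance principle of \cite{MOO10} loses a factor exponential in $p$. If the influences are polynomially small in $n$, such bounds do not reach beyond orders of size $\log n$.

The purpose of this paper is to remove both assumptions at once. Informally, we prove the following: {\it for every input law with finite fourth moment that is not two-valued, there is an explicit $p_0$ such that, for homogeneous sums of any orders $p\ge p_0$, bounded or not, the convergence of the fourth moments to $3$ implies the CLT, the joint CLT and the functional CLT.} Thus the Lindeberg-free fourth moment theorem, so far tied to particular classes of laws, is the general rule in high order. The precise statements are Theorems \ref{quant} and \ref{main}. Theorem \ref{general} treats arbitrary degenerate $U$-statistics, and Theorem \ref{univ} concerns universality.

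\subsection{Setup and main theorems}

We work with triangular arrays indexed by $m\in\mathbb N$, and usually omit $m$ from the notation. Let $X_1,\dots,X_n$ be independent random elements. A degenerate $U$-statistic of order $p\ge1$ is a sum $W=\sum_{|J|=p}W_J$, where $W_J$ is a function of $(X_i)_{i\in J}$ whose integral with respect to any one of these variables is zero. All statistics in this paper have a finite fourth moment. We write
\[
\kappa_4(W)=\E[W^4]-3\E[W^2]^2,\qquad \Inf_i(W)=\sum_{J\ni i}\E[W_J^2].
\]

Fix $d\ge1$, and let $W(1),\dots,W(d)$ be degenerate $U$-statistics of unit variance and of orders $p_1,\dots,p_d$. {\it The orders may depend on $m$ in any way, and they may coincide.} Given a non-decreasing, right-continuous clock $\tau=\tau_m:[0,1]\to\{0,\dots,n\}$, for instance $\tau(t)=\lfloor nt\rfloor$, we set
\begin{equation}\label{process}
\bW_t(k)=\sum_{J\subseteq[\tau(t)]}W_J(k)=\E\bigl[W(k)\mid X_1,\dots,X_{\tau(t)}\bigr].
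\end{equation}
Then $\bW=(\bW(1),\dots,\bW(d))$ is a martingale with paths in $D([0,1];\R^d)$.

\begin{condition}[Covariances]\label{cov}
There are continuous functions $v_{kl}$, with $v_{kl}(0)=0$, such that $\E[\bW_t(k)\bW_t(l)]\to v_{kl}(t)$ for all $t\in[0,1]$ and $k,l\le d$.
\end{condition}

We denote by $\bZ$ the continuous centered Gaussian process with $\E[\bZ_s(k)\bZ_t(l)]=v_{kl}(s\wedge t)$.

\begin{condition}[Fourth moments]\label{fm}
$\E[W(k)^4]\to3$ for every $k\le d$.
\end{condition}

The last condition concerns only the laws of the inputs and the size of the orders. For $\xi$ centered and of unit variance, with $\mu_3=\E[\xi^3]$ and $\mu_4=\E[\xi^4]<\infty$, put
\[
\gamma(\xi)=\mu_4-\mu_3^2-1=\E\bigl[(\xi^2-\mu_3\xi-1)^2\bigr],\qquad s(\xi)=\frac{2\gamma(\xi)}{\mu_3^2+4}.
\]
We call $s(\xi)$ the {\it spread} of $\xi$. It is zero if and only if $\xi$ is two-valued. Gaussian and standardized gamma variables have spread $1$, and the uniform law has spread $2/5$.

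\begin{condition}[Spread multipliers]\label{spread}
We have $X_i=(\xi_i,Y_i)$, where $\xi_i$ is centered, of unit variance, in $L^4$ and independent of $Y_i$, and
\[
W_J(k)=h_{J,k}\bigl((Y_i)_{i\in J}\bigr)\prod_{i\in J}\xi_i
\]
for arbitrary kernels $h_{J,k}\in L^4$. Moreover, there is $\delta\in(0,1]$, not depending on $m$, such that
\[
s(\xi_i)\ge\frac1{p_k}+\delta\qquad\text{for all }i\text{ and }k.
\]
\end{condition}

Constant kernels give homogeneous sums. For i.i.d.\ inputs with a fixed law that is not two-valued, Condition \ref{spread} only asks that all orders exceed $1/s(\xi)$. When $\mu_3=0$, this reads $\mu_4>1+2/p$.

Let $N$ be a standard Gaussian variable and $d_{\mathcal W}$ the Wasserstein distance. The next two statements are our main results.

\begin{theorem}\label{quant}
Under Condition \ref{spread}, each $W=W(k)$ satisfies $\kappa_4(W)\ge0$, and
\[
d_{\mathcal W}(W,N)\le3\sqrt{\frac{\kappa_4(W)}{\delta}},\qquad \sum_{i=1}^n\Inf_i(W)^2\le\frac{\kappa_4(W)}{\delta}.
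\]
\end{theorem}

\begin{theorem}\label{main}
Under Conditions \ref{cov}--\ref{spread}, $\bW$ converges in law to $\bZ$ in the Skorohod space $D([0,1];\R^d)$.
\end{theorem}

Theorem \ref{main} will be deduced from a result that needs no multiplier structure. Let $X_1',\dots,X_n'$ be an independent copy of the sample. For a function $F$ of the sample, let $\Delta_iF$ be its increment when $X_i$ is replaced by $X_i'$, and set
\[
\cL(F)=\sum_{i=1}^n\E\bigl[(\Delta_iF)^4\bigr].
\]

\begin{theorem}\label{general}
Let $W(1),\dots,W(d)$ be arbitrary degenerate $U$-statistics of arbitrary orders. If Conditions \ref{cov} and \ref{fm} hold and $\cL(W(k))\to0$ for every $k$, then $\bW$ converges in law to $\bZ$ in $D([0,1];\R^d)$.
\end{theorem}

A lower bound on the order, as in Condition \ref{spread}, cannot be avoided.

\begin{proposition}\label{sharp}
Let $p\ge2$. Assume that $\E[\xi^4]<3^{1/p}$, or that $p=2$ and $\E[\xi^4]<2$. Then there are homogeneous sums of order $p$ in i.i.d.\ copies of $\xi$, with unit variance and fourth moments tending to $3$, which converge in law to a non-Gaussian limit.
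\end{proposition}

\begin{remark}\label{rem}
\begin{enumerate}[(a)]
\item For $\mu_3=0$, the critical kurtosis at order $p\ge2$ therefore lies between $3^{1/p}$ and $1+2/p$, and it equals $2$ for $p=2$. The sufficient value in \cite{NPPS16} is $3$, for every $p$. For uniform inputs, the fourth moment theorem fails at order $2$ and holds at all orders $p\ge3$.

\item If $d=1$, Condition \ref{cov} can be arranged by the choice of the clock. Let $\sigma^2(j)=\sum_{J\subseteq[j]}\E[W_J^2]$ and $\tau(t)=\max\{j:\sigma^2(j)\le t\}$. Then $|\sigma^2(\tau(t))-t|\le\max_i\Inf_i(W)$. By Theorems \ref{quant} and \ref{main}, Conditions \ref{fm} and \ref{spread} alone imply that $\bW$ converges to a standard Brownian motion.

\item For a fixed order $p$, \cite[Lemma 2.10]{DP17} and identity \eqref{kappa} below give $\cL(W)\le C_p(|\kappa_4(W)|+\max_i\Inf_i(W))$. Hence Theorem \ref{general} contains the functional CLT of \cite{DKP22}, for continuous time changes. Continuity has to be assumed, in that setting as well: for $n=m^2$, $\tau(t)=\lfloor nt\rfloor$ and $W=m^{-1/2}\sum_{i\le m}\xi_i$, the limiting variance function is $\mathbf 1_{(0,1]}$.

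\item One-dimensional bounds that are uniform in the order were known on Gaussian and Poisson spaces and for diffusive Markov chaoses \cite{NP09,DVZ18,ACP14}. There the generator is adapted to the law of the input. No such generator is available for a general law.

\item Two-valued inputs are not covered by Theorems \ref{quant} and \ref{main}. For Rademacher inputs these theorems are false at every order $p\ge2$, by Proposition \ref{sharp}; see also \cite{DK19}. Theorems \ref{general} and \ref{univ} do give sufficient conditions in unbounded order for such inputs. We do not know whether the fourth moment condition together with influences smaller than $p^{-C}$ suffices for them. We also leave open the biased two-valued laws, and the exact critical kurtosis for $p\ge3$.
\end{enumerate}
\end{remark}

\subsection{About our approach}

We start from Ledoux's spectral argument \cite{Le12,ACP14}, in the form adapted to jump dynamics in \cite{DVZ18,Zh19}. It gives $\kappa_4(W)\ge-\cL(W)/(4p)$ for every degenerate $U$-statistic. The factor $1/p$ is what we exploit.

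In \cite{NPPS16}, the inputs are compared with Gaussian variables. We compare them instead with the {\it two-valued} variables having the same first three moments. Replacing the two-valued variables by the true inputs raises the fourth moment by at least a multiple of $\cL$, and this multiple does not decay with $p$. For large $p$ the gain outweighs the loss $\cL/(4p)$, so the fourth cumulant controls $\cL$ in the two-valued model.

The passage to vectors and processes needs a second idea, because the contraction estimates behind \cite{DP17,DKP22} have constants depending on $p$. We show that $\kappa_4$ is a {\it convex} function on the degenerate $U$-statistics of a given order, up to an error controlled by $\cL$ with absolute constants (Lemma \ref{convex}). On the Wiener space, the corresponding fact is the non-negativity of covariances of squares, which is central in \cite{NR14}. Our proof is a discrete relative of the semigroup monotonicity of \cite{MNPP16}. Convexity transfers the fourth moment condition from time $1$ to earlier times. After a padding argument, it also controls the interaction of different orders. We return to the true inputs by Lindeberg's replacement method, as in \cite{MOO10}.

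\subsection{Application: universality in unbounded order}

Nourdin, Peccati and Reinert \cite{NPR10} proved that a CLT for homogeneous sums of a fixed order $p\ge2$ in Gaussian variables carries over to general inputs. The functional version is in \cite{DKP22}. Our next result shows that every spread law has this property in high order, and that a precise part of it survives when the order is unbounded.

\begin{theorem}[Universality]\label{univ}
Assume Conditions \ref{cov}--\ref{spread}. Let $\xi_1',\dots,\xi_n'$ be independent, centered, of unit variance and independent of the $Y_i$. Let $\bW'$ be obtained from $\bW$ by substituting $\xi_i'$ for $\xi_i$. Then $\bW'$ converges in law to $\bZ$ in each of the following cases:
\begin{enumerate}[{\normalfont (a)}]
\item $\E[\xi_i'^3]=\E[\xi_i^3]$ and $\E[\xi_i'^4]\le\E[\xi_i^4]$ for all $i$, the orders being arbitrary;
\item the $W(k)$ are homogeneous sums of bounded orders, and the fourth moments of the $\xi_i$ and $\xi_i'$ are uniformly bounded.
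\end{enumerate}
\end{theorem}

The variables $\xi_i'$ may be two-valued. Taking the $\xi_i$ Gaussian in (a), we see that the fourth moment condition for Gaussian homogeneous sums of orders $p_k\ge2$ implies the functional CLT for all inputs with $\E[\xi'^3]=0$ and $\E[\xi'^4]\le3$, however fast the orders grow.

\begin{example}[The moment bound in (a) is optimal]
Let the $\xi_{j,a}$ be i.i.d., with $\mu_3=0$ and $\mu_4>1$. Put $\ell=\lceil m\mu_4^m\rceil$ and
\[
W=\ell^{-1/2}\sum_{j\le\ell}\prod_{a\le m}\xi_{j,a}.
\]
Then $\kappa_4(W)=(\mu_4^m-3)/\ell\to0$, and Condition \ref{spread} holds for large $m$. For any $\mu'>\mu_4$, let $\xi'$ take each of the values $\pm\sqrt{\mu'}$ with probability $1/(2\mu')$, and the value $0$ otherwise. Then $\E[\xi'^4]=\mu'$, while $\Prob(W'\ne0)\le\ell\,\mu'^{-m}\to0$.
\end{example}

\begin{example}[Orders up to $\sqrt n$]
Let the $\xi_i$ be i.i.d.\ and not two-valued, let $p>1/s(\xi)$, and take $a_J=\pm\binom np^{-1/2}$ with independent random signs. Write $\E_a$ for the average over the signs. With $J,K$ independent uniform $p$-subsets of $[n]$,
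\[
\E_a\,\E[W^4]\le3\,\E\bigl[\mu_4^{|J\cap K|}\bigr]\le3\Bigl(1+\frac{(\mu_4-1)p}{n}\Bigr)^p .
\]
Since $\kappa_4(W)\ge0$ for every choice of signs, Condition \ref{fm} holds for typical signs as soon as $p=o(\sqrt n)$. Theorem \ref{quant} gives $\E_a\,d_{\mathcal W}(W,N)=O(p/\sqrt n)$, and Remark \ref{rem}(b) gives convergence to Brownian motion. Here all influences equal $p/n$.
\end{example}

\section{Degenerate $U$-statistics and their fourth cumulants}

In this section $m$ is fixed. Let $\E'$ denote integration over $X_1',\dots,X_n'$, and define
\[
LF=\sum_i\E'[\Delta_iF],\qquad \Gamma(F,G)=\frac12\sum_i\E'[\Delta_iF\,\Delta_iG],\qquad \Lambda(F,G)=\sum_i\E\bigl[(\Delta_iF)^2(\Delta_iG)^2\bigr].
\]
We abbreviate $\Gamma(F)=\Gamma(F,F)$. Note that $\Lambda(F,G)\le\sqrt{\cL(F)\cL(G)}$ and that $\cL^{1/4}$ is a seminorm. By exchangeability and by direct expansion, respectively,
\[
-\E[F\,LG]=\E[\Gamma(F,G)],\qquad 2\Gamma(F,G)=L(FG)-F\,LG-G\,LF .
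\]
Every square-integrable function of the sample has an orthogonal Hoeffding decomposition into a constant and degenerate $U$-statistics of orders $k=1,\dots,n$, and $L$ acts on the $k$-th term as multiplication by $-k$.

We write $\kappa(\cdot,\cdot,\cdot,\cdot)$ for the joint cumulant, a symmetric multilinear form. For centered $A$ and $B$,
\[
\kappa(A,A,B,B)=\Cov(A^2,B^2)-2\E[AB]^2 .
\]
Throughout the section, $A$ and $B$ are degenerate $U$-statistics of orders $p$ and $q$, not necessarily normalized. The first lemma is the spectral argument mentioned above. We include its proof because we need the polarized form.

\begin{lemma}\label{spectral}
We have
\begin{gather}
p\,\E[A^2B^2]=\E[B^2\Gamma(A)]+2\E[AB\,\Gamma(A,B)]-\tfrac14\Lambda(A,B),\label{ibp}\\
0\le\Var\Gamma(A,B)\le\tfrac{p+q}{2}\Cov\bigl(AB,\Gamma(A,B)\bigr).\label{var}
\end{gather}
In particular,
\begin{equation}\label{kappa}
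\kappa_4(A)+\frac{\cL(A)}{4p}=\frac3p\Cov\bigl(A^2,\Gamma(A)\bigr)\ge\frac{3\Var\Gamma(A)}{p^2}\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $LA=-pA$, the left side of \eqref{ibp} equals $\frac12\sum_i\E[\Delta_i(AB^2)\Delta_iA]$. Dropping the index $i$,
\[
\Delta(AB^2)\,\Delta A=B^2(\Delta A)^2+2AB\,\Delta A\,\Delta B+A\,\Delta A(\Delta B)^2+2B(\Delta A)^2\Delta B+(\Delta A)^2(\Delta B)^2 .
\]
Swapping $X_i$ and $X_i'$ shows that $\E[A\,\Delta A(\Delta B)^2]$ and $\E[B(\Delta A)^2\Delta B]$ both equal $-\frac12\E[(\Delta A)^2(\Delta B)^2]$. This proves \eqref{ibp}.

The product $AB$ is a sum of functions of at most $p+q$ variables, so its Hoeffding decomposition is $\sum_{k=0}^{p+q}U_k$. Hence
\[
\Gamma(A,B)=\tfrac12(L+p+q)(AB)=\sum_{k=0}^{p+q}\tfrac{p+q-k}{2}\,U_k,
\]
and \eqref{var} follows by orthogonality. For \eqref{kappa}, take $B=A$ and use $\E[\Gamma(A)]=p\,\E[A^2]$.
\end{proof}

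The next lemma is the key to the multivariate and functional results.

\begin{lemma}[Approximate convexity]\label{convex}
For all orders $p$ and $q$,
\[
\kappa(A,A,B,B)\ge-\tfrac12\sqrt{\cL(A)\cL(B)} .
\]
\end{lemma}

\begin{proof}
Let $\tilde X_1,\dots,\tilde X_n$ be a further independent copy of the sample. For $K\subseteq[n]$, let $B_K$ be $B$ evaluated at $X_i$ for $i\in K$ and at $\tilde X_i$ for $i\notin K$. Write $\E_t$ for the average over a random set $K$ containing each index independently with probability $e^{-t}$, and put
\[
\phi(t)=\E\bigl[A^2e^{tL}(B^2)\bigr]=\E_t\,\E[A^2B_K^2].
\]
Then $\phi(0)-\phi(\infty)=\Cov(A^2,B^2)$. Since $L$ is self-adjoint and $L(A^2)=-2pA^2+2\Gamma(A)$,
\[
\phi'(t)=2\,\E_t\Bigl(\E[B_K^2\Gamma(A)]-p\,\E[A^2B_K^2]\Bigr).
\]
For fixed $K$, both $A$ and $B_K$ are degenerate $U$-statistics, of orders $p$ and $q$, of the $2n$ independent variables $X_i,\tilde X_i$. Applying \eqref{ibp} to this larger sample, we obtain
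\[
-\phi'(t)=\E_t\Bigl(4\,\E[AB_K\,\Gamma(A,B_K)]-\tfrac12\Lambda(A,B_K)\Bigr).
\]
By \eqref{var}, $\E[AB_K\Gamma(A,B_K)]\ge\E[AB_K]\,\E[\Gamma(A,B_K)]=q\,\E[AB_K]^2$. Moreover, $\E_t\E[AB_K]=e^{-qt}\E[AB]$. By Jensen's inequality, the first term on the right is thus at least $4qe^{-2qt}\E[AB]^2$.

The only variables on which both $A$ and $B_K$ can depend are the $X_i$ with $i\in K$. Therefore
\[
\E_t\,\Lambda(A,B_K)\le\E_t\sum_{i\in K}\|\Delta_iA\|_4^2\,\|\Delta_iB\|_4^2\le e^{-t}\sqrt{\cL(A)\cL(B)} .
\]
Integrating over $t\in(0,\infty)$ gives $\Cov(A^2,B^2)\ge2\E[AB]^2-\frac12\sqrt{\cL(A)\cL(B)}$.
\end{proof}

\begin{corollary}\label{cond}
Let $M=\E[A\mid X_1,\dots,X_j]$. Then $\cL(M)\le\cL(A)$ and
\[
-\tfrac14\cL(A)\le\kappa_4(M)\le\kappa_4(A)+12\,\cL(A).
\]
\end{corollary}

\begin{proof}
Each $\Delta_iM$ is either zero or a conditional expectation of $\Delta_iA$, so $\cL(M)\le\cL(A)$. Both $M$ and $R=A-M$ are degenerate of order $p$, and the lower bound follows from \eqref{kappa}.

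Put $\psi(u)=\kappa_4(M+uR)$. Since $\E[R\mid X_1,\dots,X_j]=0$, we have $\psi'(0)=4\kappa(M,M,M,R)=0$. For $u\in[0,1]$, the seminorm property gives $\cL(M+uR)\le\cL(A)$ and $\cL(R)\le16\cL(A)$. By Lemma \ref{convex},
\[
\psi''(u)=12\,\kappa(M+uR,M+uR,R,R)\ge-24\,\cL(A).
\]
Hence $\psi(1)\ge\psi(0)-12\cL(A)$.
\end{proof}

\begin{corollary}\label{upper}
If $p\le q$, then
\[
\kappa(A,A,B,B)\le\sqrt{3\bigl(\E[A^4]+4\cL(A)\bigr)\bigl(\kappa_4(B)+4\cL(B)\bigr)} .
\]
\end{corollary}

\begin{proof}
Put $\mathcal K=\kappa_4+4\cL$, which is non-negative on degenerate $U$-statistics by \eqref{kappa}. Suppose first that $p=q$. For $u>0$, apply Lemma \ref{convex} to $B+uA$ and $B-uA$. Since $\cL(B\pm uA)\le8(\cL(B)+u^4\cL(A))$, multilinearity yields
\[
\kappa_4(B)+u^4\kappa_4(A)-2u^2\kappa(A,A,B,B)\ge-4\bigl(\cL(B)+u^4\cL(A)\bigr).
\]
Optimizing over $u$, we get $\kappa(A,A,B,B)\le\sqrt{\mathcal K(A)\mathcal K(B)}$, which implies the claim.

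If $p<q$, enlarge the sample by $(q-p)\ell$ independent Rademacher variables. Split them into $\ell$ groups of size $q-p$, and let $G$ be $\ell^{-1/2}$ times the sum of the $\ell$ group products. Then $\E[G^2]=1$, $\E[G^4]\le3$ and $\cL(G)=8(q-p)/\ell$. The product $AG$ is degenerate of order $q$. As $\E[AB]=\E[AGB]=0$,
\[
\kappa(AG,AG,B,B)=\Cov(A^2,B^2)=\kappa(A,A,B,B).
\]
Furthermore,
\[
\mathcal K(AG)\le3\E[A^4]+12\cL(A)+4\E[A^4]\cL(G).
\]
Apply the first case to $AG$ and $B$, and let $\ell\to\infty$.
\end{proof}

We now turn to the comparison with two-valued inputs. Let $W=W(k)$ satisfy Condition \ref{spread}, and write $p=p_k$, $\mu_{r,i}=\E[\xi_i^r]$ and $\gamma_i=\gamma(\xi_i)$. Let $\xi_i^0$ be centered and supported on the two roots of $x^2=\mu_{3,i}x+1$, and take these variables independent of each other and of everything else. The first three moments of $\xi_i^0$ are those of $\xi_i$, and its fourth moment is $\mu_{3,i}^2+1=\mu_{4,i}-\gamma_i$.

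For $I\subseteq[n]$, let $W^I$ be the statistic with the kernels of $W$ and with multipliers $\xi_i$ for $i\in I$ and $\xi_i^0$ for $i\notin I$. Put $W^0=W^\emptyset$. These statistics are affine in each multiplier. We write $\partial_i$ for the derivative with respect to the $i$-th multiplier, and $\partial_J=\prod_{i\in J}\partial_i$.

\begin{lemma}[Two-valued comparison]\label{compare}
With $\varepsilon=\kappa_4(W)/\delta$, we have $\varepsilon\ge0$ and
\[
|\kappa_4(W^0)|\le\varepsilon,\qquad\cL(W^0)\le4\varepsilon,\qquad\cL(W)\le8p\,\varepsilon,\qquad\sum_i\mu_{4,i}\,\E\bigl[(\partial_iW^{[i-1]})^4\bigr]\le4\varepsilon .
\]
\end{lemma}

\begin{proof}
If $(U,V)$ is independent of $(\xi_i,\xi_i^0)$, then
\[
\E[(U+\xi_iV)^4]=\E[(U+\xi_i^0V)^4]+\gamma_i\E[V^4].
\]
Iterating this identity, we find for all $I,K\subseteq[n]$ that
\begin{equation}\label{expand}
\E\bigl[(\partial_KW^I)^4\bigr]=\sum_{J\subseteq I\setminus K}\Bigl(\prod_{i\in J}\gamma_i\Bigr)\E\bigl[(\partial_{J\cup K}W^0)^4\bigr].
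\end{equation}
Put $b_J=(\prod_{i\in J}\gamma_i)\,\E[(\partial_JW^0)^4]\ge0$ and $S=\sum_{J\ne\emptyset}b_J$. Note that $b_J=0$ if $|J|>p$. All the $W^I$ have unit variance, so \eqref{expand} gives $\kappa_4(W)=\kappa_4(W^0)+S$. It also gives
\begin{equation}\label{three}
\sum_i\gamma_i\E[(\partial_iW^0)^4]\le S,\qquad\sum_i\gamma_i\E\bigl[(\partial_iW^{[i-1]})^4\bigr]=S,\qquad\sum_i\gamma_i\E[(\partial_iW)^4]\le pS,
\end{equation}
because these three sums equal $\sum_ib_{\{i\}}$, $\sum_{J\neq\emptyset}b_J$ and $\sum_J|J|b_J$, respectively.

Let $s=1/p+\delta\le2$. Condition \ref{spread} implies that
\begin{equation}\label{weights}
\mu_{3,i}^2+4\le\frac{2\gamma_i}{s},\qquad\mu_{4,i}+3=\gamma_i+\mu_{3,i}^2+4\le\frac{4\gamma_i}{s}.
\end{equation}
The increment $\Delta_iW$ is the difference of two copies of $\xi_i\partial_iW$ that are conditionally independent and centered, given the other coordinates. Expanding its fourth power and using the Cauchy--Schwarz inequality,
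\[
\E[(\Delta_iW)^4]\le2(\mu_{4,i}+3)\,\E[(\partial_iW)^4].
\]
The same holds for $W^0$, with $\mu_{3,i}^2+4$ in place of $\mu_{4,i}+3$. By \eqref{three} and \eqref{weights},
\[
\cL(W^0)\le\frac{4S}{s},\qquad\cL(W)\le\frac{8pS}{s},\qquad\sum_i\mu_{4,i}\E\bigl[(\partial_iW^{[i-1]})^4\bigr]\le\frac{4S}{s}.
\]
Now apply \eqref{kappa} to $W^0$. It gives $\kappa_4(W^0)\ge-S/(ps)$, and hence
\[
\kappa_4(W)\ge S-\frac{S}{ps}=\frac{\delta S}{s}.
\]
Thus $0\le S/s\le\varepsilon$. Finally, $-\varepsilon\le\kappa_4(W^0)\le\kappa_4(W)\le\varepsilon$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{quant}}

Let $\varepsilon=\kappa_4(W)/\delta\ge0$. The influences of $W$ and $W^0$ coincide, and $\Inf_i(W^0)=\frac12\E[(\Delta_iW^0)^2]$. By Lemma \ref{compare}, $\sum_i\Inf_i(W)^2\le\cL(W^0)/4\le\varepsilon$.

By Stein's method \cite{CGS11}, $d_{\mathcal W}(W,N)$ is at most the supremum of $|\E[Wf(W)-f'(W)]|$ over functions $f$ with $\|f'\|_\infty\le\sqrt{2/\pi}$ and $\|f''\|_\infty\le2$. For such $f$, Taylor's formula gives
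\[
p\,\E[Wf(W)]=\frac12\sum_i\E[\Delta_if(W)\,\Delta_iW]=\E[f'(W)\Gamma(W)]+r,
\]
where
\[
|r|\le\frac12\sum_i\E|\Delta_iW|^3\le\frac12\sqrt{2p\,\cL(W)}.
\]
Here we used the Cauchy--Schwarz inequality and $\sum_i\E[(\Delta_iW)^2]=2p$. Lemma \ref{compare} yields $|r|\le2p\sqrt\varepsilon$. Together with \eqref{kappa}, it also yields
\[
\Var(\Gamma(W)/p)\le\tfrac13\bigl(\kappa_4(W)+2\varepsilon\bigr)\le\varepsilon.
\]
Since $\E[\Gamma(W)]=p$, we conclude that $d_{\mathcal W}(W,N)\le(\sqrt{2/\pi}+2)\sqrt\varepsilon\le3\sqrt\varepsilon$. \qed

\subsection{Proof of Theorem \ref{general}}

\subsubsection{Finite-dimensional distributions}

Let $V_1,\dots,V_r$ be the variables $\bW_t(k)$, for $k\le d$ and $t$ in a fixed finite set, and let $q_1,\dots,q_r$ be their orders. Their covariances converge to those of the corresponding values of $\bZ$, by Condition \ref{cov} and the martingale property. Corollary \ref{cond} shows that $\cL(V_j)\to0$ and $\kappa_4(V_j)\to0$. In particular, the $V_j$ are bounded in $L^4$.

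We claim that, for all $j$ and $l$,
\begin{equation}\label{gammazero}
\frac{\Var\Gamma(V_j,V_l)}{(q_j+q_l)^2}\longrightarrow0 .
\end{equation}
For each $m$, call the two variables $A$ and $B$, labelled so that their orders satisfy $p\le q$. Use \eqref{ibp} with the roles of $A$ and $B$ exchanged, together with $\E[\Gamma(A,B)]=q\,\E[AB]$ and $\E[\Gamma(B)]=q\,\E[B^2]$. This gives
\[
\frac2q\Cov\bigl(AB,\Gamma(A,B)\bigr)=\kappa(A,A,B,B)-\Cov\Bigl(A^2,\frac{\Gamma(B)}q\Bigr)+\frac{\Lambda(A,B)}{4q}.
\]
On the right, the first term has non-positive upper limit by Corollary \ref{upper}. The second tends to zero by \eqref{kappa} and the bound in $L^4$, and the third tends to zero because $\cL(A)$ and $\cL(B)$ do. By \eqref{var}, the left side is at least $2\Var\Gamma(A,B)/q^2$. This proves \eqref{gammazero}.

Fix $u\in\R^r$, and put
\[
F_t=\sum_ju_je^{-q_jt}V_j,\qquad g(t)=e^{\E[F_t^2]/2}\,\E\bigl[e^{\mathrm iF_t}\bigr].
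\]
Then $\partial_tF_t=LF_t$, $\E[F_t^2]\le\E[F_0^2]$ and $g(\infty)=1$. By Taylor's formula,
\[
\mathrm i\,\E\bigl[LF_t\,e^{\mathrm iF_t}\bigr]=-\frac{\mathrm i}2\sum_i\E\bigl[\Delta_iF_t\,\Delta_ie^{\mathrm iF_t}\bigr]=\E\bigl[\Gamma(F_t)e^{\mathrm iF_t}\bigr]+r_t,\qquad|r_t|\le\frac14\sum_i\E|\Delta_iF_t|^3 .
\]
Since $\frac12\partial_t\E[F_t^2]=-\E[\Gamma(F_t)]$, it follows that
\[
|g'(t)|\le e^{\E[F_0^2]/2}\Bigl(\sqrt{\Var\Gamma(F_t)}+|r_t|\Bigr).
\]
We expand $F_t$ and integrate the exponentials over $t\in(0,\infty)$. With a constant $C$ depending only on $u$ and $r$,
\[
|g(0)-1|\le C\sum_{j,l}\frac{\sqrt{\Var\Gamma(V_j,V_l)}}{q_j+q_l}+C\sum_j\frac1{q_j}\sum_i\E|\Delta_iV_j|^3 .
\]
The first sum tends to zero by \eqref{gammazero}. So does the second, since $\sum_i\E|\Delta_iV_j|^3\le\sqrt{2q_j\cL(V_j)}$. Thus $g(0)\to1$ for every $u$, and the finite-dimensional distributions of $\bW$ converge to those of $\bZ$.

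\subsubsection{Tightness}\label{tight}

This step uses only Condition \ref{cov}, the convergence of the finite-dimensional distributions and the boundedness of $\E[W(k)^4]$. Fix $k$ and $\eta>0$, and let $t_j=j/\ell$ for $0\le j\le\ell$. The third powers of the increments of the martingale $\bW(k)$ are uniformly integrable. By Doob's maximal inequality,
\begin{align*}
\limsup_{m\to\infty}\Prob\Bigl(\max_{1\le j\le\ell}\ \sup_{t_{j-1}\le t\le t_j}|\bW_t(k)-\bW_{t_{j-1}}(k)|>\eta\Bigr)
&\le\eta^{-3}\sum_{j=1}^\ell\E|\bZ_{t_j}(k)-\bZ_{t_{j-1}}(k)|^3\\
&\le2\eta^{-3}\max_j\bigl(v_{kk}(t_j)-v_{kk}(t_{j-1})\bigr)^{1/2}.
\end{align*}
The last expression tends to zero as $\ell\to\infty$, because $v_{kk}$ is continuous. This controls the modulus of continuity of each component. Weak convergence now follows from the Corollary to \cite[Theorem 13.4]{Bi99}. \qed

\subsection{Proof of Theorems \ref{main} and \ref{univ}}

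Theorem \ref{main} is the case $\xi_i'=\xi_i$ of Theorem \ref{univ}(a), so we prove Theorem \ref{univ}. Let $\bW^0$ be the process \eqref{process} built from $W^0(1),\dots,W^0(d)$. It has the same covariances as $\bW$ and $\bW'$. By Lemma \ref{compare} and Condition \ref{fm}, $\kappa_4(W^0(k))\to0$ and $\cL(W^0(k))\to0$. Theorem \ref{general} therefore applies to $\bW^0$.

Fix a linear combination $F$ of finitely many values of the process, and view it as a function of the multipliers and of the $Y_i$. We replace $\xi_i^0$ by $\xi_i'$ successively, for $i=1,\dots,n$. At step $i$, the quantity $F$ has the form $U_i+\xi_i^0V_i$ before the replacement and $U_i+\xi_i'V_i$ after it, with $(U_i,V_i)$ independent of $(\xi_i^0,\xi_i')$.

Let $H_i(k)$ be $\partial_iW(k)$ evaluated with multipliers $\xi_j'$ for $j<i$ and $\xi_j^0$ for $j>i$. By \eqref{process}, $V_i$ is a linear combination, with bounded coefficients, of a bounded number of conditional expectations of the $H_i(k)$. Hence $\E|V_i|^a\le C\sum_k\E|H_i(k)|^a$ for $a=3,4$. Here and below, $C$ does not depend on $m$.

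{\it Case} (a). The variables $\xi_i'$ and $\xi_i$ have the same two-valued counterpart $\xi_i^0$, and $0\le\gamma(\xi_i')\le\gamma_i$. Formula \eqref{expand}, applied to both families, shows that
\[
\E[H_i(k)^4]\le\E\bigl[(\partial_iW^{[i-1]}(k))^4\bigr],\qquad\E[W'(k)^4]\le\E[W(k)^4].
\]
The first three moments of $\xi_i^0$ and $\xi_i'$ agree, and their fourth moments are at most $\mu_{4,i}$. By Taylor's formula and Lemma \ref{compare}, the total change in $\E[e^{\mathrm iF}]$ is at most
\[
\frac1{12}\sum_i\mu_{4,i}\,\E[V_i^4]\le\frac C\delta\sum_k\kappa_4(W(k))\longrightarrow0 .
\]

{\it Case} (b). We use hypercontractivity \cite[Section 3]{MOO10}: a multilinear polynomial $Q$ of bounded degree, in independent standardized variables with uniformly bounded fourth moments, satisfies $\|Q\|_4\le C\|Q\|_2$. Thus $\E[W'(k)^4]\le C$ and $\E|H_i(k)|^3\le C\Inf_i(W(k))^{3/2}$. The first two moments of $\xi_i^0$ and $\xi_i'$ agree, and $\sum_i\Inf_i(W(k))=p_k$. So the total change in $\E[e^{\mathrm iF}]$ is at most
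\[
C\sum_k\sum_i\Inf_i(W(k))^{3/2}\le C\sum_k\Bigl(p_k\sum_i\Inf_i(W(k))^2\Bigr)^{1/2},
\]
which tends to zero by Theorem \ref{quant}.

In both cases, the finite-dimensional distributions of $\bW'$ converge to those of $\bZ$, and $\E[W'(k)^4]$ is bounded. The argument of Section \ref{tight} completes the proof. \qed

\subsection{Proof of Proposition \ref{sharp}}

We first find a homogeneous sum $Q$ of order $p$ and unit variance with $\kappa_4(Q)<0$. If $\mu_4^p<3$, take $Q=\xi_1\cdots\xi_p$.

If $p=2$ and $\mu_4<2$, take an $\ell\times\ell$ Hadamard matrix $H$, and put $Q=\sum_{i\le\ell}\xi_ic_i$ with $c_i=\ell^{-1}\sum_{j\le\ell}H_{ij}\xi_{\ell+j}$. Orthogonality gives $\sum_ic_i^2=\ell^{-1}\sum_j\xi_{\ell+j}^2$. Conditioning on the $c_i$,
\[
\kappa_4(Q)=3\Var\Bigl(\sum_ic_i^2\Bigr)+(\mu_4-3)\sum_i\E[c_i^4]=\frac{6(\mu_4-2)}{\ell}+\frac{(\mu_4-3)^2}{\ell^2},
\]
which is negative for large $\ell$.

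Using new variables, let $G_m$ be the normalized sum of $m$ inputs, and let $G_m'$ be the normalized sum of $m$ products of $p-1$ inputs, with no input used twice. Then $G_mG_m'$ is a homogeneous sum of order $p$, and $\kappa_4(G_mG_m')\to6$. Choose $a,b>0$ with $a^2+b^2=1$ and $a^4\kappa_4(Q)+6b^4=0$.

The homogeneous sums $aQ+bG_mG_m'$ have unit variance, and their fourth moments tend to $3$. They converge in law to $aQ+bNN'$, where $N$ and $N'$ are standard Gaussian and $Q,N,N'$ are independent. Since $NN'$ is not Gaussian, Cram\'er's decomposition theorem shows that the limit is not Gaussian either. \qed

\begin{thebibliography}{MNPP16}

\bibitem[ACP14]{ACP14} E.~Azmoodeh, S.~Campese and G.~Poly. Fourth moment theorems for Markov diffusion generators. {\it J. Funct. Anal.} 266 (2014).

\bibitem[Bil99]{Bi99} P.~Billingsley. {\it Convergence of Probability Measures}, 2nd edition. Wiley, 1999.

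\bibitem[CGS11]{CGS11} L.~H.~Y.~Chen, L.~Goldstein and Q.-M.~Shao. {\it Normal Approximation by Stein's Method}. Springer, 2011.

\bibitem[dJ90]{dJ90} P.~de Jong. A central limit theorem for generalized multilinear forms. {\it J. Multivariate Anal.} 34 (1990).

\bibitem[D\"o26]{Do26} C.~D\"obler. On the Malliavin calculus on product spaces and an infinite de Jong theorem. arXiv:2609.15725 (2026).

\bibitem[DKP22]{DKP22} C.~D\"obler, M.~Kasprzak and G.~Peccati. The multivariate functional de Jong CLT. {\it Probab. Theory Related Fields} 184 (2022); arXiv:2104.01858.

\bibitem[DK19]{DK19} C.~D\"obler and K.~Krokowski. On the fourth moment condition for Rademacher chaos. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019).

\bibitem[DP17]{DP17} C.~D\"obler and G.~Peccati. Quantitative de Jong theorems in any dimension. {\it Electron. J. Probab.} 22 (2017).

\bibitem[DVZ18]{DVZ18} C.~D\"obler, A.~Vidotto and G.~Zheng. Fourth moment theorems on the Poisson space in any dimension. {\it Electron. J. Probab.} 23 (2018).

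\bibitem[Led12]{Le12} M.~Ledoux. Chaos of a Markov operator and the fourth moment condition. {\it Ann. Probab.} 40 (2012).

\bibitem[MNPP16]{MNPP16} D.~Malicet, I.~Nourdin, G.~Peccati and G.~Poly. Squared chaotic random variables: new moment inequalities with applications. {\it J. Funct. Anal.} 270 (2016).

\bibitem[MOO10]{MOO10} E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. {\it Ann. of Math.} 171 (2010).

\bibitem[NP09]{NP09} I.~Nourdin and G.~Peccati. Stein's method on Wiener chaos. {\it Probab. Theory Related Fields} 145 (2009).

\bibitem[NPPS16]{NPPS16} I.~Nourdin, G.~Peccati, G.~Poly and R.~Simone. Classical and free fourth moment theorems: universality and thresholds. {\it J. Theoret. Probab.} 29 (2016).

\bibitem[NPR10]{NPR10} I.~Nourdin, G.~Peccati and G.~Reinert. Invariance principles for homogeneous sums: universality of Gaussian Wiener chaos. {\it Ann. Probab.} 38 (2010).

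\bibitem[NR14]{NR14} I.~Nourdin and J.~Rosi\'nski. Asymptotic independence of multiple Wiener--It\^o integrals and the resulting limit laws. {\it Ann. Probab.} 42 (2014).

\bibitem[NuP05]{NP05} D.~Nualart and G.~Peccati. Central limit theorems for sequences of multiple stochastic integrals. {\it Ann. Probab.} 33 (2005).

\bibitem[PZ14]{PZ14} G.~Peccati and C.~Zheng. Universal Gaussian fluctuations on the discrete Poisson chaos. {\it Bernoulli} 20 (2014).

\bibitem[Zh19]{Zh19} G.~Zheng. A Peccati--Tudor type theorem for Rademacher chaoses. {\it ESAIM Probab. Stat.} 23 (2019).

\end{thebibliography}

\end{document}
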